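\documentclass{amsart}
\usepackage{amsmath,amssymb,amsbsy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{MainThm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]

\newcommand{\var}[1]{\mathcal{#1}}
\newcommand{\alg}[1]{\boldsymbol{#1}}
\newcommand{\pt}[1]{\mathbf{#1}}
\newcommand{\Pol}[2]{\mathsf{Pol}_{#1}(#2)}
\newcommand{\HSP}[1]{\mathrm{HSP}(#1)}
\newcommand{\Rad}[1]{\mathrm{Rad}(#1)}
\newcommand{\Cg}{\mathrm{Cg}}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\title[Fibre products and finite decidability]{Fibre products and a characterization of finitely generated, finitely decidable varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McKenzie and Smedberg proved that if the finite members of a finitely generated variety have a decidable first-order theory, then the variety has a finite residual bound. We strengthen this necessary condition to a list of necessary and sufficient ones. They reduce finite decidability of an arbitrary finitely generated variety to that of modules over finitely many finite rings, as Idziak did for congruence modular varieties. The main step shows that a finite algebra in a locally finite, finitely decidable variety decomposes as a fibre product at each meet-irreducible congruence of boolean type.
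\end{abstract}

\maketitle

A variety is \emph{finitely decidable} if some algorithm recognizes the first-order sentences that hold in all of its finite members. Experience suggests that such an algorithm exists only when the finite members are assembled from simple pieces in a simple way. For finitely generated varieties, this paper identifies the pieces and the way they are assembled.

The corresponding question about all members, finite or not, was answered by McKenzie and Valeriote \cite{MV}. A decidable locally finite variety is the product of a strongly abelian, an affine and a discriminator variety. Finitely decidable varieties need not decompose in this way. Idziak \cite{Idziak} characterized the finitely generated congruence modular ones, up to the problem for modules over finite rings. For general varieties a series of necessary conditions was found \cite{VW,Valeriote,IV}, culminating in the finite residual bound of McKenzie and Smedberg \cite{MS} and the arity bound of Smedberg \cite{Smedberg}. The latter paper states the goal of extending Idziak's characterization beyond the modular case. We know of no later work that does this, and we do it here.

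Section~\ref{sec:background} collects the results we quote and states the three main theorems. Section~\ref{sec:interpolation} contains the principal interpretation of graphs, from which we extract an interpolation property for polynomials. Section~\ref{sec:splitting} uses that property to prove the decomposition, Theorem~\ref{main:split}. The characterization, Theorem~\ref{main:char}, follows in Section~\ref{sec:char}, and the reduction to modules, Theorem~\ref{main:modules}, in Section~\ref{sec:modules}.

\section{Background and statement of results}\label{sec:background}

\subsection{Logical and algebraic conventions}

Varieties are taken in finite languages. We write $\bot$ and $\top$ for the least and greatest congruences of an algebra, $\alpha\prec\beta$ for a cover, and $\Pol{n}{\alg A}$ for the set of $n$-ary polynomials of $\alg A$. ``Subdirectly irreducible'' is shortened to SI. A meet-irreducible congruence $\eta$ of a finite algebra is different from $\top$ by convention, and $\eta^+$ is its unique upper cover.

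Graphs are symmetric and loopless. By a \emph{bipartite graph} we always mean a structure $\langle I,J;E\rangle$, with $I,J$ nonempty and $E\subseteq I\times J$, in which every vertex has degree at least two.

\begin{fact}\label{fact:logic}\leavevmode
\begin{enumerate}
\item Suppose that all finite graphs, or all finite bipartite graphs, can be interpreted in finite members of $\var V$ by fixed formulas with parameters. Then $\var V$ is not finitely decidable.
\item If a class of structures has a decidable theory, then so does the class of direct products of nonempty finite families of its members.
\end{enumerate}
\end{fact}

For graphs, (i) is standard \cite[Section V.5]{BS}. To interpret a graph in a bipartite graph, form its vertex--edge incidence graph, add to each side two vertices adjacent to the whole of the other side, and name the new vertices by parameters. Part (ii) follows from the Feferman--Vaught theorem \cite{FV} and the decidability of the theory of finite Boolean algebras.

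\subsection{Solvability and the known necessary conditions}

We use the tame congruence theory of \cite{HM}, which is summarized in \cite[Section 1]{MS}. A congruence $\delta$ is \emph{abelian over} $\gamma\le\delta$ if, for all polynomials $t$ and tuples $\vec a\equiv_\delta\vec b$ and $\vec c\equiv_\delta\vec d$,
\[ t(\vec a,\vec c)\equiv_\gamma t(\vec a,\vec d)\ \Longrightarrow\ t(\vec b,\vec c)\equiv_\gamma t(\vec b,\vec d). \]
It is \emph{strongly abelian over} $\gamma$ if $t(\vec a,\vec c)\equiv_\gamma t(\vec b,\vec d)$ implies $t(\vec a,\vec u)\equiv_\gamma t(\vec b,\vec u)$ for all $\vec u\equiv_\delta\vec c$. In a finite algebra the abelian covers are those of types 1 and 2, and the strongly abelian covers are those of type 1. An interval is (strongly) solvable if all its covers are (strongly) abelian. These two properties of intervals survive meeting or joining with a fixed congruence \cite[Chapter 7]{HM}. The largest solvable congruence of $\alg A$ is denoted $\Rad{\alg A}$.

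\begin{fact}\label{fact:types}
Let $\alg A$ be a finite algebra in a locally finite, finitely decidable variety.
\begin{enumerate}
\item Every cover of $\alg A$ has type 1, 2 or 3.
\item Every cover above $\Rad{\alg A}$ has type 3. If a cover of type 1 lies below a congruence $\theta$, then an atom of type 1 lies below $\theta$. If $\alg A$ is SI, it does not have covers of both types 1 and 2.
\item A minimal set of type 2 is closed under a polynomial which is a Mal'cev operation on it. A minimal set of type 3 has two elements, and all operations on it are induced by polynomials.
\end{enumerate}
\end{fact}

Part (i) is from \cite[Theorem 11.1]{HM}. Part (ii) follows from the transfer principles of \cite{VW,Valeriote}. Part (iii) follows from the emptiness of tails \cite{VW} and \cite[Lemma 4.20]{HM}. See also \cite[Fact 1.4]{MS}. Our deepest input is the next theorem.

\begin{thm}\label{thm:known}
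Let $\alg S$ be a finite SI algebra with abelian monolith $\mu$ in a locally finite, finitely decidable variety. Then $\Rad{\alg S}$ is abelian, is the centralizer of $\mu$, and is comparable with every congruence. If $\mu$ has type 1, then $\Rad{\alg S}$ is strongly abelian and the interval above it is a chain.
\end{thm}

The type 2 case is due to Idziak and to Idziak and Valeriote \cite{Idziak,IV}, following work of Jeong \cite{Jeong}. It is stated in this form as Theorem 1.8 of \cite{MS}. The type 1 case consists of Theorems 1 and 2 and Corollary 2.7 of \cite{MS}.

\subsection{Nodes and fibre products}

\begin{defn}
A \emph{node} of a finite algebra $\alg A$ is a meet-irreducible congruence $p$ such that $p^+$ is not abelian over $p$. We say that $\alg A$ \emph{splits at} $p$ if there is a least congruence $\beta$ with $\beta\not\le p$, and there is a congruence $\zeta$ such that
\[ \beta\wedge\zeta=\bot\qquad\text{and}\qquad\beta\circ\zeta=p^+. \]
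A \emph{base} of a variety is a member which either has one element or is a finite SI algebra with nonabelian monolith.
\end{defn}

\begin{lemma}\label{lem:nodes}
If $\gamma\prec\delta$ is a nonabelian cover in a finite algebra $\alg A$, then some node lies above $\gamma$ but not above $\delta$. The meet of all nodes is $\Rad{\alg A}$.
\end{lemma}

\begin{proof}
Take $q\ge\gamma$ maximal with $q\not\ge\delta$. Then $q$ is meet-irreducible, $\delta\le q^+$ and $q\wedge\delta=\gamma$. If $q^+$ were abelian over $q$, then $\delta$ would be abelian over $\gamma$. So $q$ is a node. It follows that the meet of all nodes is solvable. Conversely, for any node $p$ the interval from $p$ to $p\vee\Rad{\alg A}$ is solvable, so it omits $p^+$ and is trivial.
\end{proof}

Fix a finite algebra $\alg S$. An \emph{algebra over} $\alg S$ is a pair $(\alg A,\pi)$, where $\pi\colon\alg A\to\alg S$ is a surjective homomorphism. We regard it as a first-order structure with a unary predicate for each fibre $A_s=\pi^{-1}(s)$. The \emph{fibre product} of algebras $(\alg A_i,\pi_i)$ over $\alg S$ consists of the tuples $\langle a_i\rangle$ for which $\pi_i(a_i)$ does not depend on $i$. It is again an algebra over $\alg S$. The two equations in the definition of splitting say exactly that $\alg A$ is the fibre product of $\alg A/\beta$ and $\alg A/\zeta$ over $\alg A/p^+$.

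The fibres of $(\alg A,\pi)$ form a many-sorted algebra, which we encode in the usual way as an algebra $\alg A^\flat$ on the set $\prod_{s\in S}A_s$. It has the following finitely many operations.
\begin{itemize}
\item For $s\in S$, the tuple $x*_sy$ is $x$ with its $s$-th coordinate replaced by $y(s)$.
\item For a basic $n$-ary operation $f$ and $\vec s\in S^n$, the tuple $f_{\vec s}(x_0,x_1,\dots,x_n)$ is $x_0$ with its $f(\vec s)$-th coordinate replaced by $f(x_1(s_1),\dots,x_n(s_n))$.
\end{itemize}
For a variety $\var V$ containing $\alg S$, let $\var V_{\alg S}$ be the class of isomorphic copies of the algebras $\alg A^\flat$ with $\alg A\in\var V$ and $\ker\pi$ abelian. The idea of treating the classes of the radical as sorts comes from \cite{Idziak} and \cite{Smedberg}.

\subsection{Main results}

The first theorem is a new necessary condition. It does not require finite generation.

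\begin{MainThm}\label{main:split}
In a locally finite, finitely decidable variety, every finite algebra splits at each of its nodes.
\end{MainThm}

This condition is what was missing for a converse.

\begin{MainThm}\label{main:char}
Let $\var V=\HSP{\var K}$, where $\var K$ is a nonempty finite set of finite algebras. Then $\var V$ is finitely decidable if and only if the following hold.
\begin{itemize}
\item[(a)] No base of $\var V$ has an abelian cover.
\item[(b)] Solvable congruences of finite members of $\var V$ are abelian.
\item[(c)] Every finite member of $\var V$ splits at each of its nodes.
\item[(d)] $\var V_{\alg S}$ is finitely decidable for every base $\alg S$.
\end{itemize}
When \textup{(b)} and \textup{(c)} hold, every base lies in $\mathrm{HS}(\var K)$, and every $\var V_{\alg S}$ is a locally finite variety of abelian algebras.
\end{MainThm}

Recall that $\var W$ is the \emph{varietal product} of $\var W_1$ and $\var W_2$ if it is their join and some term $d$ satisfies $d(x,y)\approx x$ in $\var W_1$ and $d(x,y)\approx y$ in $\var W_2$.

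\begin{MainThm}\label{main:modules}
Theorem~\ref{main:char} remains true if \textup{(d)} is replaced by the following condition.
\begin{itemize}
\item[(d$'$)] For every base $\alg S$, the variety $\var V_{\alg S}$ is the varietal product of a decidable strongly abelian variety and an affine variety, and the finite modules over the finite ring of that affine variety have a decidable theory.
\end{itemize}
\end{MainThm}

The decidable, locally finite, strongly abelian varieties were described explicitly by Valeriote in terms of many-sorted unary algebras \cite[Chapters 11 and 12]{MV}. Thus the only algorithmic question left in Theorem~\ref{main:modules} concerns modules over finite rings. We do not address that question, which is also the one left open by \cite{Idziak}.

Condition (c) does not follow from the main theorems of \cite{MS}. Let $A=\{0,1,a\}$, let $r$ fix $0,1$ and send $a$ to $0$, and define $\wedge$ and $\neg$ on $A$ by applying $r$ to the arguments and then computing in the two-element Boolean algebra. Each $\alg B\in\HSP{\alg A}$ retracts onto a Boolean subalgebra by $x\mapsto x\wedge x$. It is a subdirect product of that subalgebra and the quotient obtained by collapsing it to a point, whose operations are constant. So $\HSP{\alg A}$ has only two SI members, both of size two, and the conclusions of all three main theorems of \cite{MS} hold. But $\ker r$ is a node of $\alg A$ covered by $\top$, and splitting there would factor a three-element set as a nontrivial direct product.

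\section{An interpolation property of boolean minimal sets}\label{sec:interpolation}

In this section and the next, $\var V$ is a locally finite, finitely decidable variety, and all algebras are finite members of $\var V$.

Let $p$ be a node of $\alg A$. A \emph{switch} for $p$ is a set $\{0,1\}$ which is the range of an idempotent $e\in\Pol{1}{\alg A}$ and satisfies $(0,1)\in p^+\setminus p$. By Fact~\ref{fact:types}, the switches are exactly the $(p,p^+)$-minimal sets. Fix one, and fix polynomials $\wedge,\neg$ inducing the Boolean operations on it. Define
\begin{align*}
\beta_p&=\Cg(0,1),\\
\tau_p&=\{(f(0),f(1)):f\in\Pol{1}{\alg A}\},\\
\zeta_p&=\{(a,b): s(a,0)=s(a,1)\Leftrightarrow s(b,0)=s(b,1)\text{ for all }s\in\Pol{2}{\alg A}\}.
\end{align*}
Minimal sets are polynomially isomorphic, so these relations do not depend on the switch. If $\gamma\le p$, the image of $\{0,1\}$ in $\alg A/\gamma$ is a switch for $p/\gamma$, and so $\beta_{p/\gamma}=(\beta_p\vee\gamma)/\gamma$.

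We shall show that $\beta_p$ and $\zeta_p$ witness splitting at $p$. The relation $\zeta_p$ is the centralizer of $\{0,1\}$. Its use for reading coordinates in a subpower is taken from the proof of \cite[Theorem 1]{MS}, and part (i) below is taken from the proof of \cite[Lemma 4.1]{MS}.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item $\beta_p$ is the least congruence not below $p$.
\item $\tau_p$ is a reflexive, symmetric subuniverse of $\alg A^2$ whose transitive closure is $\beta_p$.
\item $\zeta_p$ is a congruence below $p$, and it contains every congruence $\theta$ with $\theta\wedge\beta_p=\bot$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\theta\not\le p$, a chain of $\theta$-links and $p$-links joins $0$ to $1$. Applying $e$ makes the $p$-links trivial, so $(0,1)\in\theta$.

(ii) The relation $\tau_p$ is the subuniverse generated by the diagonal and $(0,1)$. It is symmetric because we can precompose with $\neg$.

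(iii) The equivalence relation $\zeta_p$ is preserved by unary polynomials, so it is a congruence. Taking $s=\wedge$ shows that $(0,1)\notin\zeta_p$, so $\zeta_p\le p$ by (i). Finally, if $a\equiv_\theta b$ and $s(a,0)=s(a,1)$, then $(s(b,0),s(b,1))\in\theta\wedge\beta_p$.
\end{proof}

The next lemma is essentially known; see \cite{Idziak} for modular varieties. We adapt the proof of \cite[Corollary 2.7]{MS} to the cases not covered by Theorem~\ref{thm:known}.

\begin{lemma}\label{lem:comparable}
A node of an SI algebra $\alg S$ is comparable with every congruence of $\alg S$.
\end{lemma}

\begin{proof}
Every congruence is comparable with $\Rad{\alg S}$. Those below it are below all nodes, and those above it are meets of nodes by Fact~\ref{fact:types}(ii). So it suffices to show that any two nodes $p,q$ are comparable. By Theorem~\ref{thm:known} we may assume that the monolith $\mu$ has type 2 or 3. Let $V$ be a $(\bot,\mu)$-minimal set, with Mal'cev polynomial $m$.

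We first show that $\zeta_p=\bot$. The congruence $\beta_p$ does not centralize $\mu$. In type 3 this is because $\mu\le\beta_p$, and in type 2 it is because $\Rad{\alg S}\le p$. Hence there are a polynomial $t$ and tuples $\vec c\equiv_\mu\vec d$ with
\[ t(0,\vec c)=t(0,\vec d)\qquad\text{and}\qquad t(1,\vec c)\ne t(1,\vec d). \]
By \cite[Theorem 2.8]{HM} we may assume that $t$ takes values in $V$. Put
\[ g(\vec x,z)=m\bigl(t(z,\vec x),t(z,\vec c),t(1,\vec c)\bigr). \]
Then $g(\vec c,0)=g(\vec c,1)=g(\vec d,0)=t(1,\vec c)$, while $g(\vec d,1)=t(1,\vec d)$. Passing from $\vec c$ to $\vec d$ one coordinate at a time shows that $\mu\not\le\zeta_p$. So $\zeta_p=\bot$.

Suppose that $q$ is incomparable with $p$, and let $\{0',1'\}=e'(S)$ be a switch for $q$. By Lemma~\ref{lem:basic}(i), $(0,1)\in q$ and $(0',1')\in p$. Since $\zeta_p=\bot$, after exchanging $0'$ and $1'$ if necessary we have a binary polynomial $s$ with $s(0',0)=s(0',1)$ and $s(1',0)\ne s(1',1)$.

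Given a finite bipartite graph $\langle I,J;E\rangle$, let $\alg P\le\alg S^E$ consist of the tuples which are constant modulo $p$ on the edges at each $i\in I$, and constant modulo $q$ on the edges at each $j\in J$. It contains the diagonal. The definable set $e(P)$ is a Boolean algebra whose atoms $\chi_i$ $(i\in I)$ take the value $1$ exactly on the edges at $i$. Likewise $e'(P)$ has atoms $\chi'_j$ $(j\in J)$. Now $(i,j)\in E$ if and only if $s(\chi'_j,\chi_i)\ne s(\chi'_j,0)$. This contradicts Fact~\ref{fact:logic}.
\end{proof}

\begin{cor}\label{cor:distributive}
Let $p$ be a node of $\alg A$.
\begin{enumerate}
\item If $\eta\le p$ is meet-irreducible, then $\eta\vee\beta_p=p^+$.
\item If $q$ is a node incomparable with $p$, then $(\Theta\vee\beta_p)\wedge(\Theta\vee\beta_q)=\Theta$ for every congruence $\Theta$. In particular $\beta_q\le\zeta_p$.
\end{enumerate}
\end{cor}

\begin{proof}
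For (i), apply Lemma~\ref{lem:comparable} to $\alg A/\eta$. For (ii), the same lemma shows that no meet-irreducible congruence is below both $p$ and $q$. So every meet-irreducible congruence above $\Theta$ contains $\beta_p$ or $\beta_q$. Taking $\Theta=\bot$ and using Lemma~\ref{lem:basic}(iii) gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:injective}
If $(a,b),(a,b')\in\tau_p$ and $(b,b')\in\zeta_p$, then $b=b'$. Moreover $\zeta_{p/\gamma}=\zeta_p/\gamma$ for every congruence $\gamma\le\zeta_p$.
\end{lemma}

\begin{proof}
Let $\alg T\le\alg A^2$ have universe $\tau_p$. Let $\eta_1,\eta_2$ be the kernels of its two projections, and $p_1,p_2$ the preimages of $p$ under them. Since $\{0,1\}^2\subseteq T$, the nodes $p_1$ and $p_2$ are incomparable. The idempotent polynomial $\pt x\mapsto e(\pt x)\wedge(0,1)$ shows that $\{(0,0),(0,1)\}$ is a switch for $p_2$. Therefore $\beta_{p_2}$ identifies each $(f(0),f(1))\in T$ with $(f(0),f(0))$, and so $\eta_1\le\beta_{p_2}$. Similarly $\eta_2\le\beta_{p_1}$. By Corollary~\ref{cor:distributive}(ii), every congruence $\Theta$ of $\alg T$ satisfies
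\begin{equation}\label{eq:noskew}
(\Theta\vee\eta_1)\wedge(\Theta\vee\eta_2)=\Theta.
\end{equation}

\begin{claim}\label{claim:disjoint}
$\tau_p\cap\zeta_p=\bot$.
\end{claim}

Let $(c,d)\in\tau_p\cap\zeta_p$ and put $\Theta=\Cg((c,c),(d,d))$. Each unary polynomial of $\alg T$ has the form $(x,y)\mapsto(s(x,0),s(y,1))$ with $s\in\Pol{2}{\alg A}$. It therefore sends both or neither of $(c,c)$ and $(d,d)$ into the diagonal. So the diagonal is a union of $\Theta$-classes. But $(c,d)\mathrel{\eta_1}(c,c)$ and $(c,d)\mathrel{\eta_2}(d,d)\mathrel{\Theta}(c,c)$. By \eqref{eq:noskew}, $(c,d)\mathrel{\Theta}(c,c)$, and so $c=d$. This proves the claim.

Now take $a,b,b'$ as in the statement, and put
\[ \Theta_1=\Cg((b,a),(b',a)),\qquad\Theta_2=\Cg((a,b),(a,b')),\qquad\Theta=\Theta_1\vee\Theta_2. \]
Two $\Theta_i$-related elements agree in one coordinate and are $\zeta_p$-related in the other. By the claim, $(b,b)$ is alone in its $\Theta_1$-class and in its $\Theta_2$-class, hence in its $\Theta$-class. On the other hand
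\[ (b,b)\mathrel{\eta_1}(b,a)\mathrel{\Theta}(b',a)\mathrel{\eta_1}(b',b'), \]
and symmetrically for $\eta_2$. So \eqref{eq:noskew} gives $(b,b)\mathrel{\Theta}(b',b')$, and $b=b'$.

Finally, the pairs $(s(x,0),s(x,1))$ lie in $\tau_p$. By the claim, such a pair lies in a congruence $\gamma\le\zeta_p$ only if it is trivial. This gives the last assertion.
\end{proof}

We come to the principal interpretation. One coordinate of the algebra we construct will not be definable. That coordinate ranges over a fixed finite set, however, so a formula can count its possible values, and this is enough.

\begin{lemma}\label{lem:rectangle}
Let $p,q$ be incomparable nodes of $\alg A$, and let $\theta\ge\beta_p\vee\beta_q$. Suppose that $a,b,c$ lie in one $\theta$-class, $(a,b)\in\zeta_q$ and $(a,c)\in\zeta_p$. Then that class contains an element $d$ with $(d,b)\in\zeta_p$ and $(d,c)\in\zeta_q$.
\end{lemma}

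\begin{proof}
Put $\alg D=\alg A/\theta$, $\alg X=\alg A/\zeta_p$ and $\alg Y=\alg A/\zeta_q$. For $u\in X$ and $v\in Y$ let
\[ W(u,v)=\{d/\theta: d\in A,\ d/\zeta_p=u,\ d/\zeta_q=v\}\subseteq D. \]
Write $x=a/\zeta_p$, $x'=b/\zeta_p$, $y=a/\zeta_q$ and $y'=c/\zeta_q$. Then $a/\theta$ belongs to
\[ W_0=W(x,y)\cap W(x',y)\cap W(x,y'). \]
Suppose that the lemma fails, so that $a/\theta\notin W(x',y')$.

Given a finite bipartite graph $\langle I,J;E\rangle$, let $\alg P\le\alg D\times\alg X^I\times\alg Y^J$ have universe
\[ P=\{(w,\pt x,\pt y): w\in W(x^i,y^j)\text{ for all }(i,j)\in E\}. \]
It contains the diagonal image of $\alg A$, whose elements we use as parameters. Thus polynomials of $\alg A$ act coordinatewise as definable operations on $\alg P$.

Let $\{0,1\}=e(A)$ be a switch for $p$. Its two elements are distinct in $\alg X$. They are identified in $\alg D$, and also in $\alg Y$ by Corollary~\ref{cor:distributive}(ii). Hence $e(P)$ consists of all points which are $0$ outside $I$ and $\{0,1\}$-valued on $I$; each such point does lie in $P$, since the constraint at an edge is witnessed by $0$ or by $1$. So $e(P)$ is a definable Boolean algebra with atoms $\chi_i$, $i\in I$.

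Let $\pt z=(w,\pt x,\pt y)\in P$ and $s\in\Pol{2}{\alg A}$. Then
\[ s(\pt z,\chi_i)=s(\pt z,0)\text{ in }\alg P\iff s(x^i,1)=s(x^i,0)\text{ in }\alg X. \]
By Lemma~\ref{lem:injective}, $\zeta_{p/\zeta_p}=\bot$, so the set of $s$ satisfying this condition determines $x^i$. There are only finitely many $s$. Hence for each $u\in X$, the relation ``$x^i=u$'' between $\pt z$ and $\chi_i$ is defined by a formula independent of the graph. In the same way we define the set $J$ and the relations ``$y^j=v$''.

For $i\in I$ and $j\in J$, let $N_{ij}$ be the set of points of $P$ which take the value $x'$ at $i$, the value $x$ on $I\setminus\{i\}$, the value $y'$ at $j$, and the value $y$ on $J\setminus\{j\}$. It is uniformly definable from $i$ and $j$. Because all degrees are at least two, there is an edge meeting $i$ but not $j$, an edge meeting $j$ but not $i$, and an edge meeting neither. Consequently
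\[ |N_{ij}|=\begin{cases}|W_0|&\text{if }(i,j)\notin E,\\ |W_0\cap W(x',y')|<|W_0|&\text{if }(i,j)\in E.\end{cases} \]
The number $|W_0|$ does not depend on the graph. So $E$ is definable, contrary to Fact~\ref{fact:logic}.
\end{proof}

Write $\vec\varepsilon_j\in\{0,1\}^n$ for the tuple whose only $1$ is in place $j$.

\begin{lemma}[Interpolation]\label{lem:interpolation}
Let $p$ be a node of $\alg A$, let $a\in A$, and let $n\ge1$.
\begin{enumerate}
\item If $(a,b_j)\in\tau_p$ for $1\le j\le n$, there is $f\in\Pol{n}{\alg A}$ with $f(\vec0)=a$ and $f(\vec\varepsilon_j)\equiv_{\zeta_p}b_j$ for all $j$.
\item For every $b\in A$ there is $t\in\Pol{2n}{\alg A}$ with
\[ t(\vec0;a,\dots,a)=a\qquad\text{and}\qquad t(\vec\varepsilon_j;a,\dots,a,b,a,\dots,a)\equiv_{\zeta_p}b \]
for all $j$, where $b$ stands in place $j$ of the second group of variables.
\end{enumerate}
\end{lemma}

\begin{proof}
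Put $\alg C=\alg A/\zeta_p$ and write $\bar x=x/\zeta_p$. Let $\chi_j\in A\times C^n$ be the point which is $\bar1$ in the $j$-th factor $C$, and is $0$ or $\bar0$ in all other factors.

\begin{claim}
Let $\alg R\le\alg A\times\alg C^n$ contain the diagonal image of $\alg A$ and all the $\chi_j$. If $(a;\bar a,\dots,c_j,\dots,\bar a)\in R$ for each $j$, then $(a;c_1,\dots,c_n)\in R$.
\end{claim}

Let $p_j$ be the preimage of $p/\zeta_p$ under the projection of $\alg R$ onto the $j$-th copy of $\alg C$. The $p_j$ are pairwise incomparable nodes. The polynomial $\pt z\mapsto e(\pt z)\wedge\chi_j$ shows that $\{0,\chi_j\}$ is a switch for $p_j$.

The congruence $\zeta_{p_j}$ is the kernel of the $j$-th projection. Indeed, for $s\in\Pol{2}{\alg R}$, the truth of $s(\pt z,0)=s(\pt z,\chi_j)$ depends only on the $j$-th coordinate of $\pt z$. Conversely, by Lemma~\ref{lem:injective}, the polynomials $s$ coming from $\alg A$ already distinguish different values of that coordinate.

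For $K\subseteq\{1,\dots,n\}$ let $\pt z_K$ have first entry $a$, entry $c_j$ at each $j\in K$, and entry $\bar a$ elsewhere. We show that $\pt z_K\in R$ by induction on $|K|$, the cases $|K|\le1$ being given. Choose distinct $i,j\in K$, and let $\theta$ be the kernel of the projection onto all coordinates other than $i$ and $j$. It contains $\beta_{p_i}\vee\beta_{p_j}$. Apply Lemma~\ref{lem:rectangle} to $p_i,p_j,\theta$ and the points $\pt z_{K\setminus\{i,j\}}$, $\pt z_{K\setminus\{j\}}$, $\pt z_{K\setminus\{i\}}$. The element it produces is $\pt z_K$. This proves the claim.

For (i), let $\alg R$ be generated by the diagonal and the $\chi_j$. If $f_j(0)=a$ and $f_j(1)=b_j$, then $f_j(\chi_j)=(a;\bar a,\dots,\bar b_j,\dots,\bar a)$. By the claim, $(a;\bar b_1,\dots,\bar b_n)=f(\chi_1,\dots,\chi_n)$ for some polynomial $f$ of $\alg A$.

For (ii), add the generators $\pt g_j=(a;\bar a,\dots,\bar b,\dots,\bar a)$, with $\bar b$ in place $j$. By the claim, $(a;\bar b,\dots,\bar b)=t(\chi_1,\dots,\chi_n;\pt g_1,\dots,\pt g_n)$ for some polynomial $t$ of $\alg A$. In both cases the required equations are read off coordinatewise.
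\end{proof}

\begin{cor}\label{cor:meet}
$\beta_p\wedge\zeta_p=\bot$. More generally, $\zeta_p\wedge(\beta_p\vee\gamma)=\gamma$ for every congruence $\gamma\le\zeta_p$.
\end{cor}

\begin{proof}
Let $(a,b_1),(a,b_2)\in\tau_p$, and take $f$ from Lemma~\ref{lem:interpolation}(i). The elements $f(1,0)$ and $b_1$ are $\zeta_p$-related, and both are $\tau_p$-related to $a=f(0,0)$. By Lemma~\ref{lem:injective} they are equal. Likewise $f(0,1)=b_2$. The polynomial $f(\neg z,z)$ now shows that $(b_1,b_2)\in\tau_p$. Thus $\tau_p$ is transitive, so it equals $\beta_p$, and Claim~\ref{claim:disjoint} gives $\beta_p\wedge\zeta_p=\bot$. For the second statement, apply the first in $\alg A/\gamma$ and use Lemma~\ref{lem:injective}.
\end{proof}

\section{Finite algebras split at every node}\label{sec:splitting}

Two things remain to be shown: that $\beta_p$ and $\zeta_p$ permute, and that their join is $p^+$. The first uses a pigeonhole argument which is valid in any finite algebra.

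\begin{lemma}\label{lem:pigeon}
Let $K$ be a class of an abelian congruence, let $a,a_0\in K$, and put $n=|K|$. If $h$ is an $n$-ary polynomial with $h(a,\dots,a)=a$, then $h(\vec y)=a$ for some $\vec y\in K^n$ having $a_0$ among its coordinates.
\end{lemma}

\begin{proof}
For $0\le j\le n$ let
\[ H_j=\{h(y_1,\dots,y_j,a_0,\dots,a_0):y_1,\dots,y_j\in K\}. \]
These $n+1$ nonempty subsets of $K$ form an increasing chain, so $H_{j-1}=H_j$ for some $j\ge1$. Hence there are $y_1,\dots,y_{j-1}\in K$ with
\[ h(\underbrace{a,\dots,a}_{j},a_0,\dots,a_0)=h(y_1,\dots,y_{j-1},a_0,a_0,\dots,a_0). \]
The term condition lets us change the last $n-j$ arguments on both sides to $a$. This gives $a=h(y_1,\dots,y_{j-1},a_0,a,\dots,a)$.
\end{proof}

\begin{lemma}\label{lem:permute}
For every node $p$ of $\alg A$, the congruences $\beta_p$ and $\zeta_p$ permute.
\end{lemma}

\begin{proof}
We use induction on $|A|$. We may assume that $\zeta_p\ne\bot$ and choose an atom $\gamma\le\zeta_p$. By Lemma~\ref{lem:injective} and the inductive hypothesis for $\alg A/\gamma$, the congruences $\zeta_p$ and $\beta_p\vee\gamma$ permute. It is enough to show that $\gamma$ permutes with $\beta_p$, for then
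\[ \zeta_p\vee\beta_p=\zeta_p\circ(\gamma\vee\beta_p)=\zeta_p\circ\gamma\circ\beta_p=\zeta_p\circ\beta_p. \]

Suppose first that $\gamma$ is abelian, and let $a\equiv_\gamma a_0\equiv_{\beta_p}b$. Put $K=a/\gamma$ and $n=|K|$, and take $t$ from Lemma~\ref{lem:interpolation}(ii). By Lemma~\ref{lem:pigeon} there are $\vec y\in K^n$ and $j$ with $y_j=a_0$ and $t(\vec0;\vec y)=a$. Set
\[ a'=t(\vec\varepsilon_j;y_1,\dots,y_{j-1},b,y_{j+1},\dots,y_n). \]
Then $a'\equiv_{\beta_p}a$, because $1\equiv_{\beta_p}0$ and $b\equiv_{\beta_p}a_0$. Also $a'\equiv_{\zeta_p}b$, because each $y_i\equiv_{\zeta_p}a$. By Corollary~\ref{cor:meet}, $(a',b)\in\zeta_p\wedge(\beta_p\vee\gamma)=\gamma$. Thus $\gamma\circ\beta_p\subseteq\beta_p\circ\gamma$.

Suppose next that $\gamma$ is nonabelian. By Lemma~\ref{lem:nodes} there is a node $q\not\ge\gamma$, and then $\gamma=\beta_q$ by Lemma~\ref{lem:basic}(i). Since $\gamma\le p$, we have $p\not\le q$. Since $\gamma\wedge\beta_p=\bot$, we have $\beta_q\not\le\beta_p$, so $\beta_p\le q$ and $q\not\le p$. Thus $p$ and $q$ are incomparable, $\beta_p\le\zeta_q$ and $\beta_q\le\zeta_p$.

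Let $b\equiv_{\beta_p}a\equiv_{\beta_q}c$, and put $\theta=\beta_p\vee\beta_q$. Lemma~\ref{lem:rectangle} gives $d$ with $(b,d)\in\zeta_p\wedge\theta$ and $(d,c)\in\zeta_q\wedge\theta$. By Corollary~\ref{cor:meet} these two meets are $\beta_q$ and $\beta_p$ respectively. Thus $\beta_p\circ\gamma\subseteq\gamma\circ\beta_p$.
\end{proof}

\begin{lemma}\label{lem:join}
For every node $p$ of $\alg A$, we have $\beta_p\vee\zeta_p=p^+$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:injective} we may factor out $\zeta_p$ and assume that $\zeta_p=\bot$. Write $\beta=\beta_p$. If $\beta\ne p^+$, there is a cover $\gamma\prec\delta$ with $\beta\le\gamma$ and $\delta\le p^+$. We rule out each possible type.

\emph{Type 3.} Take a node $q\ge\gamma$ with $q\not\ge\delta$. Since $q\ge\beta$, we have $q\not\le p$. If $q\ge p$, then $q\ge p\vee\beta=p^+\ge\delta$. So $p$ and $q$ are incomparable, and $\beta_q\le\zeta_p=\bot$, which is impossible.

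\emph{Type 1.} Take $(a,b)\in\delta\setminus\gamma$, and take $t$ from Lemma~\ref{lem:interpolation}(ii) with $n=2$. Put $h(x,y)=t(0,0;x,y)$. Since $0\equiv_\gamma1$, we have $h(b,a)\equiv_\gamma b\equiv_\gamma h(a,b)$. The strong term condition gives $h(b,a)\equiv_\gamma h(a,a)=a$. So $a\equiv_\gamma b$, a contradiction.

\emph{Type 2.} Let $V=e'(A)$ be a $(\gamma,\delta)$-minimal set, with $e'$ idempotent, and let $m$ be a Mal'cev polynomial on $V$. Some pair of elements of $V$ lies in $p^+\setminus\beta$. Choose such a pair $(a,b)$ for which $\alpha=\Cg(a,b)$ is minimal.

By Lemma~\ref{lem:basic}(iii), $\alpha\wedge\beta\ne\bot$. Choose a meet-irreducible $\eta\not\ge\alpha\wedge\beta$. Then $\eta\not\ge\alpha$ and $\eta\le p$. By Corollary~\ref{cor:distributive}(i), $(a,b)\in\eta\vee\beta$.

\begin{claim}
$(a,b)\in\eta\vee(\alpha\wedge\beta)$.
\end{claim}

Otherwise, take $\kappa\ge\eta\vee(\alpha\wedge\beta)$ maximal with $(a,b)\notin\kappa$. Since $(a,b)\in\kappa\vee\beta$, we have $\beta\not\le\kappa$, and so $\kappa\le p$. The algebra $\alg A/\kappa$ is SI, so Corollary~\ref{cor:meet} forces $\zeta_{p/\kappa}=\bot$. After exchanging $a$ and $b$ if necessary, there is thus a binary polynomial $s$ with
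\begin{equation}\label{eq:witness}
s(a,0)\equiv_\kappa s(a,1)\qquad\text{and}\qquad s(b,0)\not\equiv_\kappa s(b,1).
\end{equation}
By maximality of $\kappa$, a chain of $\kappa$-links and polynomial images of $\{s(b,0),s(b,1)\}$ joins $a$ to $b$. After $e'$ is applied to this chain, some link of the second kind is still outside $\kappa$. So, composing $s$ with a unary polynomial, we may assume that $s$ takes values in $V$ and that \eqref{eq:witness} still holds. Put
\[ u=m\bigl(s(b,1),s(a,1),s(a,0)\bigr). \]
The Mal'cev identities give
\[ u\equiv_\kappa s(b,1),\qquad u\equiv_\beta s(b,0),\qquad u\equiv_\alpha s(a,0)\equiv_\alpha s(b,0). \]
Since $\alpha\wedge\beta\le\kappa$, this contradicts \eqref{eq:witness} and proves the claim.

Applying $e'$ to a connecting chain shows that $(a,b)$ lies in the join of the restrictions of $\eta$ and $\alpha\wedge\beta$ to $V$. These restrictions permute because of $m$. So there is $b'\in V$ with $a\equiv_\eta b'\equiv_{\alpha\wedge\beta}b$. Then $(a,b')\in p^+\setminus\beta$ and $\Cg(a,b')\le\alpha\wedge\eta<\alpha$, contrary to the choice of $(a,b)$.
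\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:split}]
By Lemma~\ref{lem:basic}, $\beta_p$ is the least congruence not below $p$. Corollary~\ref{cor:meet} gives $\beta_p\wedge\zeta_p=\bot$. Lemmas~\ref{lem:permute} and~\ref{lem:join} give $\beta_p\circ\zeta_p=p^+$.
\end{proof}

\section{The reduction to abelian varieties}\label{sec:char}

In this section $\var V=\HSP{\var K}$ is finitely generated, but is not assumed to be finitely decidable. Let $k$ be the largest size of a member of $\var K$. The letters (a)--(d) refer to Theorem~\ref{main:char}.

\begin{lemma}\label{lem:definable}
Assume \textup{(c)}. Then every base lies in $\mathrm{HS}(\var K)$, and a single formula defines $\Rad{\alg A}$ in all finite $\alg A\in\var V$.
\end{lemma}

\begin{proof}
The first assertion is proved as in \cite[Lemma 4.1]{MS}. A nontrivial base has the form $\alg B/p$, where $p$ is a node of a subalgebra $\alg B$ of a finite product of members of $\var K$. The projection kernels meet to $\bot$, so one of them fails to contain the least congruence not below $p$. That kernel is below $p$.

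For the second, we claim that $(a,b)\in\Rad{\alg A}$ if and only if $(a,b)\in\Rad{\alg B}$ for every subalgebra $\alg B$ generated by $a$, $b$ and $k$ further elements. Solvable congruences restrict to solvable congruences, which gives one direction. If $(a,b)\notin\Rad{\alg A}$, then some node $q$ omits $(a,b)$ by Lemma~\ref{lem:nodes}, and $q$ has at most $k$ classes. Let $\alg B$ be generated by $a$, $b$ and a transversal of $q$. Then $q$ restricts to a node of $\alg B$, so $(a,b)\notin\Rad{\alg B}$.

The free algebra of $\var V$ on $k+2$ generators is finite. Hence the condition $(a,b)\in\Rad{\alg B}$ is expressed by a quantifier-free formula in the $k+2$ generators of $\alg B$, and the claim yields the required definition.
\end{proof}

The next lemma is a one-sorted version of observations in \cite[Section 2]{Smedberg}.

\begin{lemma}\label{lem:flat}
Let $\alg S\in\var V$ be finite.
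\begin{enumerate}
\item The construction $(\alg A,\pi)\mapsto\alg A^\flat$ takes fibre products to direct products. A class of algebras over $\alg S$ has a decidable theory if and only if its image does.
\item If \textup{(b)} holds, then $\var V_{\alg S}$ is a locally finite variety of abelian algebras.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The statement about products is immediate. A sentence about $\alg A^\flat$ is translated into one about $(\alg A,\pi)$ by replacing each variable with an $S$-tuple of variables. Conversely, $x(s)=y(s)$ holds if and only if $x*_sy=x$. So each $A_s$ is a definable quotient of $A^\flat$, and the operations $f_{\vec s}$ recover the operations of $\alg A$ between these quotients. A quantifier over $A$ becomes a finite conjunction or disjunction of quantifiers over the $A_s$. Both translations are effective and independent of $\alg A$.

(ii) Because of the operations $*_s$, each subalgebra of $\alg A^\flat$ is a product of subsets of the $A_s$, and each congruence is a product of equivalence relations on the $A_s$. The operations $f_{\vec s}$ then show two things. The subalgebras are the $\alg B^\flat$ with $\alg B\le\alg A$ meeting every fibre, and the quotients are the $(\alg A/\theta)^\flat$ with $\theta\le\ker\pi$. In particular $\alg A^\flat$ is locally finite.

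Having an abelian kernel is preserved by subalgebras and fibre products. It is also preserved by these quotients. A failure of the term condition would appear in a quotient of a finite subalgebra of $\alg A$, where the image of the kernel is solvable, and so abelian by (b). Thus $\var V_{\alg S}$ is a variety. Its members are abelian because each coordinate of a term operation of $\alg A^\flat$ is a term operation of $\alg A$ applied to coordinates of the arguments.
\end{proof}

Assume (c), and let $\mathcal B$ be a set of representatives of the isomorphism types of bases. It is finite by Lemma~\ref{lem:definable}. For $\alg S\in\mathcal B$ we define a class $\mathcal F_{\alg S}$ of algebras over $\alg S$, by downward recursion on $|S|$. It consists of the isomorphic copies of fibre products of nonempty finite families of algebras of the following two kinds:
\begin{itemize}
\item finite $(\alg B,\pi)$ over $\alg S$, with $\alg B\in\var V$ and $\ker\pi$ abelian;
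\item $(\alg B,\varphi\circ\pi)$, where $\alg T\in\mathcal B$ is larger than $\alg S$, the homomorphism $\varphi\colon\alg T\to\alg S$ is surjective, and $(\alg B,\pi)\in\mathcal F_{\alg T}$.
\end{itemize}
The underlying algebras are all finite members of $\var V$.

\begin{lemma}\label{lem:decompose}
Assume \textup{(a)}, \textup{(b)} and \textup{(c)}. Let $\alg A\in\var V$ be finite, and let $\pi\colon\alg A\to\alg S$ be a surjective homomorphism with $\alg S\in\mathcal B$. If every node of $\alg A$ is comparable with $\ker\pi$, then $(\alg A,\pi)\in\mathcal F_{\alg S}$.
\end{lemma}

\begin{proof}
We first make two observations. Suppose that $\beta,\zeta$ witness splitting at a node $q$. Then $\zeta\le q$, and a congruence which is above $\zeta$ but not below $q$ contains $\beta\vee\zeta=q^+$. Hence
\begin{equation}\label{eq:above}
q\text{ is comparable with every congruence above }\zeta.
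\end{equation}
In an SI algebra $\zeta$ must be $\bot$, so its nodes form a chain. By (a), all meet-irreducible congruences above a node $q$ are nodes. They form a chain, and every congruence above $q$ is a meet of them. Therefore $q^+$ is a node or $\top$.

We now use induction on $|A|-|S|$, for all $\alg S$ at once. Put $p=\ker\pi$. If no node lies strictly below $p$, then all nodes lie above $p$. So $p\le\Rad{\alg A}$, and $p$ is abelian by (b). In this case we are done.

Otherwise let $q$ be maximal among the nodes strictly below $p$. The second observation gives $q^+=p$. Let $\beta,\zeta$ witness splitting at $q$, so that $\alg A$ is the fibre product of $\alg A/\beta$ and $\alg A/\zeta$ over $\alg S$. The first factor inherits the hypothesis and is smaller than $\alg A$, so it belongs to $\mathcal F_{\alg S}$.

The second factor maps onto the base $\alg T\in\mathcal B$ isomorphic to $\alg A/q$, and $|T|>|S|$. By \eqref{eq:above} and the inductive hypothesis, it belongs to $\mathcal F_{\alg T}$. Its map to $\alg S$ factors through $\alg T$. Hence $(\alg A,\pi)\in\mathcal F_{\alg S}$.
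\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:char}]
The last sentence of the theorem is contained in Lemmas~\ref{lem:definable} and~\ref{lem:flat}.

Suppose that $\var V$ is finitely decidable. Condition (a) follows from Fact~\ref{fact:types}(ii), and (c) is Theorem~\ref{main:split}. A solvable congruence of a finite algebra maps into the radical of each SI quotient. These radicals are abelian by Theorem~\ref{thm:known}, and (b) follows by subdirect representation.

For (d), let $\alg S$ be a base. Since $\Rad{\alg S}=\bot$, a finite algebra $(\alg A,\pi)$ over $\alg S$ with $\alg A\in\var V$ has abelian kernel exactly when $\ker\pi=\Rad{\alg A}$. By Lemma~\ref{lem:definable}, there is a formula in variables $a_s$ $(s\in S)$ which says that $s\mapsto a_s/\Rad{\alg A}$ is an isomorphism from $\alg S$ onto $\alg A/\Rad{\alg A}$. When it holds, the fibres are definable from the $a_s$. Quantifying universally over such tuples reduces the theory of these pairs $(\alg A,\pi)$ to the theory of the finite members of $\var V$. Lemma~\ref{lem:flat}(i) now gives (d).

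Conversely, assume (a)--(d). We show by downward induction on $|S|$ that $\mathcal F_{\alg S}$ has a decidable theory. The factors of the first kind form a class with decidable theory, by (d) and Lemma~\ref{lem:flat}(i). For each of the finitely many pairs $(\alg T,\varphi)$, so do the corresponding factors of the second kind. This follows from the inductive hypothesis, since the fibres of $\varphi\circ\pi$ are unions of fibres of $\pi$. A finite union of classes with decidable theories has a decidable theory. So Lemma~\ref{lem:flat}(i) and Fact~\ref{fact:logic}(ii) complete the inductive step.

Finally take $\alg S$ to be the one-element base. The hypothesis of Lemma~\ref{lem:decompose} is then automatic, so $\mathcal F_{\alg S}$ consists of all the finite members of $\var V$.
\end{proof}

\section{The reduction to modules}\label{sec:modules}

It remains to analyze the abelian varieties $\var V_{\alg S}$. We quote what is known about the two extreme cases.

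\begin{fact}\label{fact:abelian}\leavevmode
\begin{enumerate}
\item In a locally finite strongly abelian variety there is a finite bound on the number of variables on which a term can depend. Such a variety is finitely decidable if and only if it is decidable.
\item A locally finite affine variety has an associated finite ring $\Lambda$. Each term $t$ has coefficients $r_i\in\Lambda$ such that
\[ t(x_1,\dots,x_n)=t(z,\dots,z)+\textstyle\sum_i r_i(x_i-z) \]
holds in the variety, and each element of $\Lambda$ is the coefficient of $y$ in some term $t(x,y)$. Every $\Lambda$-module becomes a member of the variety when each $t$ is interpreted as $\sum_i r_ix_i$. The variety is finitely decidable if and only if the variety of $\Lambda$-modules is.
\end{enumerate}
\end{fact}

For (i) see \cite[Theorem 0.17 and Chapters 11 and 12]{MV}. For (ii) see \cite[Chapter 9]{FM} and \cite{BM}. The last sentence of (ii) comes from two definitional equivalences. Members with a named one-element subalgebra correspond to $\Lambda$-modules. Members with an arbitrary named element correspond to $\Lambda$-modules with finitely many constants subject to finitely many linear relations.

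For the next three lemmas, let $\var W$ be a locally finite, finitely decidable variety of abelian algebras. For $i=1,2$, let $\var W_i$ be the subvariety generated by the finite SI members whose monolith has type $i$. Then $\var W=\var W_1\vee\var W_2$. We show that this join is a varietal product. For decidable varieties that is part of the main theorem of \cite{MV}. In view of \cite{Valeriote} we claim no novelty for the finitely decidable version, but we include a short proof.

\begin{lemma}\label{lem:kernels}
The variety $\var W_1$ is strongly abelian and $\var W_2$ is affine. There are two formulas which define the two projection kernels in every finite $\alg P\le\alg D\times\alg M$ with $\alg D\in\var W_1$ and $\alg M\in\var W_2$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:types}(ii), the generators of $\var W_i$ have only covers of type $i$. So all finite members of $\var W_1$ are strongly solvable \cite[Corollary 7.6]{HM}. Its finite SI members are then strongly abelian by Theorem~\ref{thm:known}, and hence so are all its members.

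The two-generated free algebra of $\var W_2$ embeds in a finite product $\alg B$ of generators of $\var W_2$. By \cite[Lemma 1.7]{MS} and the discussion following it, the expansion of $\alg B$ by constants generates a congruence modular variety. Being abelian, $\alg B$ is therefore affine, and so has a Mal'cev term \cite{FM}. The Mal'cev identities involve two variables, so they hold throughout $\var W_2$. Thus $\var W_2$ is affine.

Let $\alpha$ and $\sigma$ be the kernels of the projections of $\alg P$ to $\alg D$ and $\alg M$. The interval $[\alpha,\top]$ is strongly solvable, so $[\alpha\wedge\theta,\theta]$ is strongly solvable for every $\theta$. In particular $\sigma$ is strongly solvable. As $\alg P/\sigma$ is affine, $\sigma$ is the largest strongly solvable congruence of $\alg P$. If $\theta\wedge\sigma=\bot$, then no atom of type 1 lies below $\theta$. By Fact~\ref{fact:types}(ii) no cover of type 1 does, so $\alpha\wedge\theta=\theta$. Hence $\alpha$ is the largest congruence disjoint from $\sigma$.

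These descriptions apply equally to every subalgebra of $\alg P$. So whether $(u,v)$ lies in $\alpha$, or in $\sigma$, depends only on the isomorphism type of the subalgebra generated by $u$ and $v$, with its generators named. By local finiteness, both conditions are expressed by fixed formulas.
\end{proof}

Let $\Lambda$ be the ring of $\var W_2$ and $m$ its Mal'cev term. We regard $\Lambda$-modules as members of $\var W_2$.

\begin{lemma}\label{lem:additive}
Let $\alg D\in\var W_1$ be finite, let $\alg M$ be a finite $\Lambda$-module, and let $\alg R\le\alg D\times\alg M$. Write $R_w=\{x:(w,x)\in R\}$. If $R_{w'}=M$ for some $w'$, then every $R_w$ which contains $0$ is closed under addition.
\end{lemma}

\begin{proof}
Suppose that $Q=R_w$ contains $0$ and is not closed under addition. For $u\in Q$ let $Z(u)=\{v\in Q:u+v\in Q\}$. Each $Z(u)$ contains $0$, and $Z(0)=Q$. Choose $a\in Q$ with $Z(a)$ maximal among the sets $Z(u)\ne Q$, and choose $a'\in Q\setminus Z(a)$.

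Given a finite graph $\langle I;E\rangle$, let $P$ be the set of $(w_1,w_2,\pt x)\in D^2\times M^I$ such that $x^i\in R_{w_1}$ for every vertex $i$, and $x^i+x^j\in R_{w_2}$ for every edge $\{i,j\}$. This is a subuniverse, since addition is a homomorphism $\alg M^2\to\alg M$. Its fibres over $(w',w')$, $(w,w')$ and $(w',w)$ are $M^I$, $Q^I$ and
\[ Y=\{\pt x\in M^I:x^i+x^j\in Q\text{ for every edge }\{i,j\}\}. \]
All three contain $0$. By Lemma~\ref{lem:kernels}, fixed formulas with parameters interpret in $\alg P$ the set $M^I$, its addition $m(\pt x,0,\pt y)$, the subsets $Q^I$ and $Y$, and the constant tuple $\pt a$.

For $\pt x\in Q^I$, the definable set $Z(\pt x)=\{\pt y\in Q^I:\pt x+\pt y\in Q^I\}$ equals $\prod_iZ(x^i)$. If it contains $Z(\pt a)$, then each factor is $Z(a)$ or $Q$. So among the sets $Z(\pt x)$ with $Z(\pt a)\subseteq Z(\pt x)\ne Q^I$, the maximal ones are exactly
\[ Z_i=\{\pt y\in Q^I:y^i\in Z(a)\}\qquad(i\in I). \]
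This interprets the vertex set.

Distinct vertices $i,j$ are nonadjacent if and only if some $\pt y\in Q^I\cap Y$ satisfies $Z(\pt y)\subseteq Z_i$ and $\pt y\notin Z_j$. Indeed, for such a $\pt y$ we have $Z(y^i)\subseteq Z(a)$ and $y^j\notin Z(a)$. So $y^i+y^j\notin Q$, and $\{i,j\}$ is not an edge. Conversely, if $\{i,j\}$ is not an edge, take $\pt y$ to be $a$ at $i$, $a'$ at $j$ and $0$ elsewhere. We have interpreted all finite graphs, contrary to Fact~\ref{fact:logic}.
\end{proof}

\begin{lemma}\label{lem:product}
$\var W$ is the varietal product of $\var W_1$ and $\var W_2$.
\end{lemma}

\begin{proof}
Choose $n$ so that no term depends on $n$ or more variables in $\var W_1$. Let $\alg D$ be free in $\var W_1$ on $x,y$, and let $\alg M=\Lambda^n$, with basis $a_1,\dots,a_n$. Let $\alg R\le\alg D\times\alg M$ be generated by $(x,0)$, the pairs $(x,a_j)$, and all pairs $(y,b)$ with $b\in M$. By Lemma~\ref{lem:additive}, $(x,a_1+\dots+a_n)\in R$.

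So there is a term $t(v_0,\dots,v_n;\langle u_b\rangle_{b\in M})$ such that $t(x,\dots,x;y,\dots,y)\approx x$ holds in $\var W_1$, and the coefficients $r_j$ of $v_j$ and $s_b$ of $u_b$ satisfy
\begin{equation}\label{eq:coefficient}
r_j+\textstyle\sum_{b\in M}s_bb_j=1\qquad(1\le j\le n).
\end{equation}
Here $b_j$ is the $j$-th coordinate of $b$. By the strong term condition, $t$ depends on none of the $u_b$ in $\var W_1$. By the choice of $n$, it is also independent there of some $v_j$ with $j\ge1$. Fix this $j$.

Form $t'(x,y)$ from $t$ by substituting $y$ for $v_j$, $x$ for the other $v_i$, and for each $u_b$ a term in $x,y$ in which $y$ has coefficient $b_j$. Then $t'(x,y)\approx x$ in $\var W_1$. By \eqref{eq:coefficient}, $t'(x,y)=t'(x,x)+y-x$ in $\var W_2$. Therefore
\[ d(x,y)=t'\bigl(x,m(y,t'(x,x),x)\bigr) \]
equals $x$ in $\var W_1$ and $y$ in $\var W_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:modules}]
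Assume (a)--(c), so that each $\var V_{\alg S}$ is a locally finite abelian variety. We show that (d) and (d$'$) are equivalent.

If $\var V_{\alg S}$ is finitely decidable, Lemmas~\ref{lem:kernels} and~\ref{lem:product} express it as the varietal product of a strongly abelian and an affine variety. Each factor is defined inside $\var V_{\alg S}$ by one identity, namely $d(x,y)\approx x$ or $d(x,y)\approx y$. So each factor is finitely decidable, and Fact~\ref{fact:abelian} gives (d$'$).

Conversely, under (d$'$) both factors are finitely decidable by Fact~\ref{fact:abelian}. The finite members of $\var V_{\alg S}$ are, up to isomorphism, the finite direct products of finite members of the two factors. Fact~\ref{fact:logic}(ii) gives (d).
\end{proof}

\end{document}
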